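\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the nonlinear Stein theorem\\ for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Sil's theorem that $du$ is continuous whenever $\delta(a(x)|du|^{p-2}du)\in L^{(n,1)}_{loc}$, for vector-valued forms $u$ of any degree, $1<p<\infty$ and a positive Dini continuous coefficient $a$. A single comparison with $p$-harmonic forms gives a linear recursion for a rescaled excess, for all $p$ at once. The same recursion shows that coclosed solutions are $C^{1}$ if $p\le2$. For $p>2$ they need not be Lipschitz.
\end{abstract}

\section{Introduction}
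Let $n\ge2$, $N\ge1$, $0\le k\le n-1$ and $1<p<\infty$. This article deals with $\R^{N}$-valued $k$-forms $u$ which solve
\begin{equation}\label{system}
\delta\left(a(x)|du|^{p-2}du\right)=f\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^{n}$ is open. The regularity theory for $a\equiv1$ and $f=0$ is due to Uhlenbeck \cite{Uhl} and Hamburger \cite{Ham}.

\paragraph*{Stein theorem for forms} By a theorem of Stein \cite{Stein}, a function with gradient in the Lorentz space $L^{(n,1)}$ is continuous. Consequently $\Delta u\in L^{(n,1)}$ forces $u\in C^{1}$. Kuusi-Mingione \cite{KM} obtained the same conclusion for \eqref{system} with $k=0$, and Sil \cite{Sil} treated all degrees. Our purpose is to give a simpler proof of his result.

\begin{theorem}[Nonlinear Stein theorem, \cite{Sil}]\label{main}
Let $u\in W^{1,p}_{loc}(\Omega;\Lambda^{k}\R^{n}\otimes\R^{N})$ solve \eqref{system} weakly, where
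\begin{itemize}
\item[(i)] $f\in L^{(n,1)}_{loc}(\Omega;\Lambda^{k}\R^{n}\otimes\R^{N})$ and $\delta f=0$ as a distribution,
\item[(ii)] $a$ is Dini continuous and $0<\gamma\le a\le L<\infty$.
\end{itemize}
Then $du$ has a continuous representative in $\Omega$. If $u$ is also coclosed, then $\nabla u\in VMO_{loc}(\Omega)$.
\end{theorem}

\paragraph*{Earlier proofs} The proof in \cite{Sil} fixes a gauge and compares $u$ with the solutions of two nested boundary value problems. It requires boundary estimates for Hodge systems, a regularity theory for the homogeneous system with Dini coefficients, and different comparison estimates for $p>2$ and $p\le2$. It then invokes the two iteration arguments of \cite{KM}, one for boundedness and one for continuity. A simpler iteration for scalar equations is used by Lee-Ok \cite{LO}. Their hypothesis covers $L^{(n,1)}$ data for $p\le2$, but is a stronger Dini condition for $p>2$.

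Closest to our approach is the work of Breit-Cianchi-Diening-Kuusi-Schwarzacher \cite{BCDKS}, which builds on Diening-Kaplick\'y-Schwarzacher \cite{DKS}. For $k=0$ and $a\equiv1$, they show that the mean oscillation of the flux $|\nabla u|^{p-2}\nabla u$ obeys a decay estimate that is linear in the data. We owe to these papers the idea of looking for such an estimate. The proof in \cite{BCDKS} uses reverse H\"older inequalities and a second, linearized comparison system, and it also distinguishes $p<2$ from $p\ge2$.

\paragraph*{Continuity of the full gradient} The open question in the introduction of \cite{Sil} asks whether coclosed solutions are $C^{1}$, or at least locally Lipschitz. We answer it in Section \ref{gradient section}, which is not needed for Theorem \ref{main}.

\begin{theorem}\label{gradient}
\begin{itemize}
\item[(i)] If $1<p\le2$, every coclosed $u$ as in Theorem \ref{main} belongs to $C^{1}(\Omega)$.
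\item[(ii)] If $p>2$ and $1\le k\le n-1$, there is a coclosed $u$ as in Theorem \ref{main}, with $a\equiv1$, which is not locally Lipschitz.
\end{itemize}
\end{theorem}

\paragraph*{The method} Let $M$ and $E$ be the quadratic mean and the quadratic mean oscillation of $|du|^{(p-2)/2}du$ on a ball. Energy comparisons control $E$. For $p>2$, however, the datum enters the usual estimate with the power $p'/2<1$, which destroys summability over scales. We therefore work with
\begin{equation}\label{Phi}
\Phi=M^{\frac{2}{p'}}\,\frac{E}{M}=(EM)^{\frac1{p'}}\Big(\frac{E}{M}\Big)^{\frac1p},
\end{equation}
which has the homogeneity of the flux. The last expression shows that $\Phi$ decays if $E$ decays while $M$ and $E/M$ grow at most by a fixed factor. This happens whenever the data are small compared with $\Phi$. When they are not, a trivial bound is enough. No gauge fixing, linearization, reverse H\"older inequality or exit time is involved.

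The only result on nonlinear systems that we quote is the Uhlenbeck-Hamburger estimate for $a\equiv1$ and $f=0$ (Theorem \ref{UH}), which is also the starting point of \cite{KM}, \cite{Sil} and \cite{BCDKS}.

\section{Notation and preliminary material}
\subsection{Notation}
All forms are $\R^{N}$-valued, and $\langle\,\cdot\,;\,\cdot\,\rangle$ is their scalar product. We take $\delta$ to be the formal adjoint of $d$, so that $d\delta+\delta d=-\Delta$. The opposite convention only changes the sign of $f$. Thus \eqref{system} means
\begin{equation}\label{weak}
\int_{\Omega}a\,\langle|du|^{p-2}du;d\phi\rangle=\int_{\Omega}\langle f;\phi\rangle\qquad\text{for all $k$-forms }\phi\in C_{c}^{\infty}(\Omega).
\end{equation}
If $B$ is a ball of radius $r$, then $\tau B$ is the concentric ball of radius $\tau r$. We write
\[
(g)_{B}=\fint_{B}g,\qquad\|g\|_{t,B}=\Big(\fint_{B}|g|^{t}\Big)^{1/t},\qquad E(g,B)=\|g-(g)_{B}\|_{2,B}.
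\]
Recall that $E(g,B)\le\|g-z\|_{2,B}$ for every constant $z$, and that $\|g\|_{t,\tau B}\le\tau^{-n/t}\|g\|_{t,B}$ for $0<\tau\le1$. For an exponent $t$ we put $t'=t/(t-1)$. We fix $s$ and $q$ by
\[
s=\min\{p,p'\},\qquad\frac1q=\frac1{s'}+\frac1{ns}.
\]
Then $1<s\le2$ and $1<q<n$. The letter $c$ denotes constants which depend only on $n,N,k,p,\gamma$.

\subsection{The Dini and Lorentz conditions}
Theorem \ref{main} is local, so we assume from now on that $u\in W^{1,p}(\Omega)$ and
\[
\|f\|_{L^{(n,1)}}=\int_{0}^{\infty}\rho(t)\,dt<\infty,\qquad\text{where }\rho(t)=|\{x\in\Omega:|f(x)|>t\}|^{1/n}.
\]
We measure the data at scale $r$ by
\[
\omega(r)=\sup_{|x-y|\le r}|a(x)-a(y)|,\qquad\mu(r)=\sup_{B(x,r)\subset\Omega}r\|f\|_{q,B(x,r)}.
\]
Dini continuity means that $\int_{0}^{1}\omega(r)\,dr/r<\infty$. Both hypotheses are used through the following standard fact (compare \cite{KM}).

\begin{lemma}\label{summable}
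If $r_{j}=\sigma^{j}R$ with $0<\sigma<1$, then $\sum_{j\ge0}\big(\omega(r_{j})+\mu(r_{j})\big)<\infty$.
\end{lemma}
\begin{proof}
Since $\omega$ is nondecreasing, $\log(1/\sigma)\sum_{j\ge1}\omega(r_{j})\le\int_{0}^{R}\omega(r)\,dr/r$. Minkowski's inequality, applied to $|f|=\int_{0}^{\infty}\mathbf{1}_{\{|f|>t\}}\,dt$, gives
\[
\mu(r_{j})\le c\int_{0}^{\infty}\min\big\{r_{j},\,r_{j}^{1-n/q}\rho(t)^{n/q}\big\}\,dt.
\]
Sum the integrand separately over $r_{j}\le\rho(t)$ and $r_{j}>\rho(t)$. Because $q<n$, both sums are geometric and at most $C(n,q,\sigma)\rho(t)$.
\end{proof}

\subsection{The power mappings}
For $\kappa>0$ let $P_{\kappa}(z)=|z|^{\kappa-1}z$, and put $A=P_{p-1}$ and $V=P_{p/2}$. These maps are homeomorphisms, and
\[
z=P_{2/p}(V(z)),\qquad A(z)=P_{2/p'}(V(z)).
\]
We use the classical algebraic inequalities (see e.g.\ \cite{Ham}, \cite{DE})
\begin{gather}
|P_{\kappa}(z)-P_{\kappa}(w)|\simeq(|z|+|w|)^{\kappa-1}|z-w|,\label{power}\\
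|V(z)-V(w)|^{2}\le c\,\langle A(z)-A(w);z-w\rangle,\label{monotone}
\end{gather}
where the constants in \eqref{power} depend only on $\kappa$. Since $|A(z)|\le(|z|+|w|)^{p-1}$, the case $\kappa=p/2$ of \eqref{power} implies
\begin{equation}\label{product}
|A(z)|\,|z-w|\le c\,\big(|V(z)|+|V(w)|\big)\,|V(z)-V(w)|.
\end{equation}
The next lemma is an integrated form of \eqref{power}.

\begin{lemma}\label{power lemma}
Let $\kappa\in\{2/p,2/p'\}$ and $t>0$. If $m$ is a constant and $\|g-m\|_{2,B}\le t$, then
\[
\|P_{\kappa}(g)-P_{\kappa}(m)\|_{s,B}\le c\,(|m|+t)^{\kappa-1}t.
\]
\end{lemma}
\begin{proof}
The function $\psi(t)=(|m|+t)^{\kappa-1}t$ is increasing. As $\max\{1,\kappa\}\le2/s$, it satisfies $\psi(\ell t)\le\ell^{2/s}\psi(t)$ for $\ell\ge1$. Hence \eqref{power} gives
\[
|P_{\kappa}(g)-P_{\kappa}(m)|^{s}\le c\,\psi(|g-m|)^{s}\le c\,\psi(t)^{s}\big(1+t^{-2}|g-m|^{2}\big).
\]
Now average over $B$.
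\end{proof}

\subsection{Testing a coclosed form}
The following consequence of the Poincar\'e lemma makes gauge fixing unnecessary. Its proof is the averaging argument of Iwaniec-Lutoborski \cite{IL}.

\begin{lemma}\label{testing}
For every ball $B\subset\subset\Omega$ of radius $r$ and every $k$-form $\phi\in C^{\infty}_{c}(B)$,
\[
\Big|\fint_{B}\langle f;\phi\rangle\Big|\le c\,r\|f\|_{q,B}\,\|d\phi\|_{s,B}.
\]
\end{lemma}
\begin{proof}
After scaling and mollifying, we may assume that $r=1$ and that $f$ is smooth on $\overline{B}$. Since $\delta f=0$ and $k<n$, for each $y\in B$ the form
\[
F_{y}(x)=-\int_{0}^{1}t^{n-k-1}(x-y)\wedge f(y+t(x-y))\,dt
\]
solves $\delta F_{y}=f$. This is the usual formula in the Poincar\'e lemma for $\ast f$. Note that $|F_{y}(x)|$ is at most the integral of $|f|$ along the segment from $x$ to $y$. Thus $F=\fint_{B}F_{y}\,dy$ solves $\delta F=f$, and polar coordinates about $x$ give
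\[
|F(x)|\le c\int_{B}|x-y|^{1-n}|f(y)|\,dy.
\]
As $0<1/q-1/s'<1/n$, Young's convolution inequality yields $\|F\|_{s',B}\le c\|f\|_{q,B}$. It remains to apply H\"older's inequality to $\int_{B}\langle f;\phi\rangle=\int_{B}\langle F;d\phi\rangle$.
\end{proof}

\subsection{Regularity for $p$-harmonic forms}
A $(k+1)$-form $h\in L^{p}(B)$ is called \emph{$p$-harmonic} if $dh=0$ and $\delta A(h)=0$ in $B$ as distributions. The following estimate is contained in \cite[Theorem 4.1]{Ham} and goes back to \cite{Uhl}; see also \cite{BS}.

\begin{theorem}[Uhlenbeck, Hamburger]\label{UH}
There are $c\ge1$ and $\beta\in(0,1)$, depending only on $n,N,k,p$, such that every $p$-harmonic form $h$ on a ball $B$ satisfies
\[
E(V(h),\tau B)\le c\,\tau^{\beta}E(V(h),B)\qquad\text{for }0<\tau\le1.
\]
\end{theorem}
For $\tau/2\le t\le\tau$, the means of $V(h)$ over $tB$ and $\tau B$ differ by at most $2^{n/2}E(V(h),\tau B)$. Summing a geometric series, we see that these means have a limit $z$ as $\tau\to0$, and that
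\begin{equation}\label{UH2}
\|V(h)-z\|_{2,\tau B}\le c_{0}\,\tau^{\beta}E(V(h),B)\qquad\text{for }0<\tau\le1,
\end{equation}
with $c_{0}=c_{0}(n,N,k,p)$.

\section{The nonlinear Stein theorem}
\subsection{General setting}
Put $W=V(du)$. For a ball $B\subset\subset\Omega$ of radius $r$ we set
\begin{gather*}
M(B)=\|W\|_{2,B},\qquad E(B)=E(W,B),\qquad\lambda(B)=M(B)^{2/p'},\\
\Phi(B)=\lambda(B)\frac{E(B)}{M(B)},\qquad\Theta(B)=\omega(r)\lambda(B)+\mu(r),
\end{gather*}
with $\Phi(B)=0$ if $M(B)=0$. We omit $B$ when there is no ambiguity. Note that $E\le M$, and hence $\Phi\le\lambda$. In terms of the shifted power functions of \cite{DE} used in \cite{BCDKS}, this choice of $\Phi$ amounts to $(\lambda+\Phi)^{p'-2}\Phi^{2}\simeq E^{2}$.

We begin with three properties of $\Phi$ which do not use the system.

\begin{lemma}\label{excess}
Let $B\subset\subset\Omega$ and $0<\sigma<1$.
\begin{itemize}
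\item[(i)] $\|A(du)-(A(du))_{B}\|_{1,B}\le c\,\Phi(B)$.
\item[(ii)] $\lambda(\sigma B)\le\lambda(B)+3\sigma^{-n}\Phi(B)$.
\item[(iii)] Let $K\ge1$ and $0<\varepsilon\le1$. If some constant $z$ satisfies
\[
\|W-z\|_{2,B}\le KE(B)\qquad\text{and}\qquad\|W-z\|_{2,\sigma B}\le\varepsilon KE(B),
\]
then $\Phi(\sigma B)\le3K^{2}\varepsilon^{1/p'}\Phi(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $E>0$, since otherwise $W$ is constant on $B$. Write $m=(W)_{B}$, $M_{\sigma}=M(\sigma B)$ and $E_{\sigma}=E(\sigma B)$.

(i) Apply Lemma \ref{power lemma} with $g=W$, $\kappa=2/p'$ and $t=E$, and note that $M\le|m|+E\le2M$. Replacing $P_{\kappa}(m)$ by $(A(du))_{B}$ costs a factor $2$.

(ii) We have $M_{\sigma}\le|m|+\sigma^{-n/2}E\le M(1+\sigma^{-n/2}E/M)$. Since $2/p'<2$ and $E\le M$, it follows that
\[
\lambda(\sigma B)\le\lambda\,(1+\sigma^{-n/2}E/M)^{2}\le\lambda\,(1+3\sigma^{-n}E/M).
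\]

(iii) We may assume that $M_{\sigma}>0$. We have $E_{\sigma}\le\varepsilon KE$. Both $M$ and $M_{\sigma}$ lie within $KE$ of $|z|$, so $|M-M_{\sigma}|\le2KE$. Using $E\le M$ and $E_{\sigma}\le M_{\sigma}$, we get
\[
M_{\sigma}\le3KM,\qquad E_{\sigma}M\le E_{\sigma}M_{\sigma}+2KEE_{\sigma}\le3KEM_{\sigma}.
\]
Thus $E_{\sigma}M_{\sigma}\le3\varepsilon K^{2}EM$ and $E_{\sigma}/M_{\sigma}\le3KE/M$. Insert these bounds in \eqref{Phi}.
\end{proof}

\subsection{Comparison estimate}
\begin{lemma}\label{comparison}
Let $B=B(x_{0},r)\subset\subset\Omega$ with $E(B)>0$. There is a $p$-harmonic form $h$ on $B$ such that $D=\|W-V(h)\|_{2,B}$ satisfies
\begin{equation}\label{comparison estimate}
D^{2}\le c_{1}\,\frac{\Theta}{\Phi}\,E\,(E+D),\qquad c_{1}=c_{1}(n,N,k,p,\gamma).
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be the closure of $\{d\phi:\phi\in C_{c}^{\infty}(B)\}$ in $L^{p}(B)$, and let $h$ be the element of least $L^{p}$ norm in $du+X$. Then $dh=0$, and $\int_{B}\langle A(h);\xi\rangle=0$ for all $\xi\in X$. In particular $h$ is $p$-harmonic. Minimality gives $\|V(h)\|_{2,B}\le M$, and so $D\le2M$.

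By \eqref{weak}, Lemma \ref{testing} and density (recall that $s\le p$),
\[
\Big|\fint_{B}a\,\langle A(du);\xi\rangle\Big|\le c\,\mu(r)\|\xi\|_{s,B}\qquad\text{for all }\xi\in X.
\]
Choose $\xi=du-h\in X$. Then
\[
a(x_{0})\fint_{B}\langle A(du)-A(h);\xi\rangle=\fint_{B}(a(x_{0})-a)\langle A(du);\xi\rangle+\fint_{B}a\,\langle A(du);\xi\rangle.
\]
We use \eqref{monotone} on the left. For the first term on the right we use \eqref{product} and the Cauchy-Schwarz inequality. This gives
\[
D^{2}\le c\,\omega(r)MD+c\,\mu(r)\|du-h\|_{s,B}.
\]
Let $m=(W)_{B}$ and $t=E+D$, so that $M\le|m|+t\le4M$. Lemma \ref{power lemma} with $\kappa=2/p$ applies to both $g=W$ and $g=V(h)$. By the triangle inequality,
\[
\|du-h\|_{s,B}\le c\,M^{2/p-1}(E+D)=c\,\frac{M}{\lambda}\,(E+D).
\]
Therefore $D^{2}\le c\,\Theta\,(M/\lambda)(E+D)$. This is \eqref{comparison estimate}, because $M/\lambda=E/\Phi$.
\end{proof}

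\subsection{Excess decay}
\begin{proposition}\label{decay}
There is $\sigma=\sigma(n,N,k,p)\in(0,1)$ such that
\begin{equation}\label{decay estimate}
\Phi(\sigma B)\le\tfrac12\Phi(B)+c\,\Theta(B)\qquad\text{for every ball }B\subset\subset\Omega.
\end{equation}
\end{proposition}
\begin{proof}
Define $\sigma$ and $\eta$ by
\[
3(1+2c_{0})^{2}\sigma^{\beta/p'}=\tfrac12,\qquad2c_{1}\eta=\sigma^{n+2\beta}.
\]
Lemma \ref{excess}(iii) always applies with $z=(W)_{B}$, $K=\sigma^{-n/2}$ and $\varepsilon=1$. Hence $\Phi(\sigma B)\le3\sigma^{-n}\Phi(B)$, which proves \eqref{decay estimate} if $\eta\Phi\le\Theta$.

Suppose that $\Theta<\eta\Phi$. Then $E>0$, and we take $h$ from Lemma \ref{comparison}. We obtain $2D^{2}\le\sigma^{n+2\beta}E(E+D)$. This forces $D\le E$, and in turn $D\le\sigma^{n/2+\beta}E$. In particular $E(V(h),B)\le2E$. With $z$ as in \eqref{UH2}, we find for both $\tau=1$ and $\tau=\sigma$ that
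\[
\|W-z\|_{2,\tau B}\le\tau^{-n/2}D+2c_{0}\tau^{\beta}E\le(1+2c_{0})\tau^{\beta}E.
\]
Lemma \ref{excess}(iii) with $K=1+2c_{0}$ and $\varepsilon=\sigma^{\beta}$ now gives $\Phi(\sigma B)\le\frac12\Phi(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof section}
Fix an open set $\Omega'\subset\subset\Omega$ and a radius $0<R<\operatorname{dist}(\Omega',\partial\Omega)$. Let $r_{j}=\sigma^{j}R$, with $\sigma$ from Proposition \ref{decay}. Constants denoted by $C$ may depend on $u$, the data, $\Omega'$ and $R$, but not on $x\in\Omega'$ or on $j$.

\paragraph*{Uniform bounds} For $x\in\Omega'$ put
\[
Y_{j}=\lambda(B(x,r_{j}))+6\sigma^{-n}\Phi(B(x,r_{j})).
\]
Adding $6\sigma^{-n}$ times \eqref{decay estimate} to Lemma \ref{excess}(ii), we get
\[
Y_{j+1}\le(1+c\,\omega(r_{j}))\,Y_{j}+c\,\mu(r_{j}).
\]
Also $Y_{0}\le c\|du\|^{p-1}_{p,B(x,R)}\le C$. By induction and Lemma \ref{summable},
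\begin{equation}\label{bound}
\lambda(B(x,r_{j}))\le Y_{j}\le\exp\Big(c\sum_{i\ge0}\omega(r_{i})\Big)\Big(Y_{0}+c\sum_{i\ge0}\mu(r_{i})\Big)\le C.
\end{equation}

\paragraph*{Continuity of $du$} Let $S_{j}=\sup_{x\in\Omega'}\Phi(B(x,r_{j}))$. By \eqref{bound} and \eqref{decay estimate}, these numbers are finite and
\[
S_{j+1}\le\tfrac12S_{j}+C\big(\omega(r_{j})+\mu(r_{j})\big).
\]
Summing in $j$ and using Lemma \ref{summable} again, we obtain
\begin{equation}\label{sum}
\sum_{j\ge0}S_{j}<\infty.
\end{equation}
The maps $G_{j}(x)=(A(du))_{B(x,r_{j})}$ are continuous, and Lemma \ref{excess}(i) gives $|G_{j+1}-G_{j}|\le c\,\sigma^{-n}S_{j}$ on $\Omega'$. Hence they converge uniformly on $\Omega'$. By Lebesgue's differentiation theorem, their continuous limit equals $A(du)$ almost everywhere. Since $A^{-1}$ is continuous and $\Omega'$ is arbitrary, $du$ is continuous in $\Omega$.

\paragraph*{VMO regularity of $\nabla u$} Suppose that $\delta u=0$, so that $-\Delta u=\delta du$. Given $B\subset\subset\Omega$, let $v\in W^{1,2}_{0}(B)$ solve $-\Delta v=\delta(du-(du)_{B})$. Testing with $v$ gives $\|\nabla v\|_{2,B}\le cE(du,B)$. The components of $u-v$ are harmonic in $B$, hence smooth by Weyl's lemma. As $B$ is arbitrary, $\nabla u\in L^{2}_{loc}(\Omega)$. The interior estimate for harmonic functions gives $E(\nabla(u-v),\tau B)\le c\tau E(\nabla(u-v),B)$, and therefore
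\[
E(\nabla u,\tau B)\le c\,\tau E(\nabla u,B)+c\,\tau^{-n/2}E(du,B)\qquad\text{for }0<\tau\le1.
\]
Let $\tau$ be an integer power of $\sigma$ so small that $c\tau\le\frac12$. Then the numbers $T_{j}=\sup_{x\in\Omega'}E(\nabla u,B(x,\tau^{j}R))$ are finite and satisfy
\begin{equation}\label{linear}
T_{j+1}\le\tfrac12T_{j}+C\sup_{x\in\Omega'}E(du,B(x,\tau^{j}R)).
\end{equation}
The last term tends to $0$ because $du$ is continuous, and so $T_{j}\to0$. Finally, $E(\nabla u,B(x,r))\le\tau^{-n/2}T_{j}$ whenever $x\in\Omega'$ and $\tau^{j+1}R<r\le\tau^{j}R$. Thus $\nabla u\in VMO_{loc}(\Omega)$. \qed

\section{Continuity of the full gradient}\label{gradient section}
\subsection{Proof of Theorem \ref{gradient}(i)}
We keep the notation of Section \ref{proof section}. For $p\le2$ the map $P_{2/p}$ is locally Lipschitz, and we know that $W$ is locally bounded. Since $2/p-1\ge0$, the balls $B=B(x,r_{j})$ with $x\in\Omega'$ satisfy
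\[
E(du,B)\le CE(B)=CM(B)^{2/p-1}\Phi(B)\le CS_{j}.
\]
Now \eqref{sum} and \eqref{linear} give $\sum_{j}T_{j}<\infty$. As before, the means $(\nabla u)_{B(x,\tau^{j}R)}$ converge uniformly on $\Omega'$, and $\nabla u$ is continuous. \qed

\subsection{Proof of Theorem \ref{gradient}(ii)}
We adapt the classical dyadic example of a function with continuous Laplacian and unbounded Hessian \cite[Problem 4.9]{GT}. It suffices to treat $N=1$ and $\Omega=\R^{n}$. Since $k\ge1$, the form
\[
\zeta=x_{1}x_{2}\,dx^{1}\wedge\dots\wedge dx^{k+1}
\]
satisfies $d\zeta=0$ and $\Delta\zeta=0$, whence $d\delta\zeta=0$. Take $\chi\in C_{c}^{\infty}(B(0,1))$ with $\chi=1$ on $B(0,3/4)$, and let $U=\delta(\chi\zeta)$. Then $\delta U=0$. On $B(0,3/4)$, we have $dU=0$ and $\nabla U$ is a nonzero constant. The series
\[
u(x)=\sum_{j\ge1}\frac{2^{-j}}{j}\,U(2^{j}x)
\]
converges in $W^{1,p}(\R^{n})$ to a coclosed form. The exterior derivatives of its terms have disjoint supports, so
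\[
f:=\delta A(du)=\sum_{j\ge1}j^{1-p}\,2^{j}g(2^{j}\,\cdot\,),\qquad\text{where }g=\delta A(dU).
\]
For $p>2$ the map $A$ is $C^{1}$, so $g$ is bounded and has compact support. All the forms $2^{j}g(2^{j}\,\cdot\,)$ have the same norm in the Banach space $L^{(n,1)}$, and $\sum_{j}j^{1-p}<\infty$. Thus $f\in L^{(n,1)}$, and clearly $\delta f=0$. On the other hand,
\[
|\nabla u(x)|\ge|\nabla U(0)|\sum_{j=1}^{i}\frac1j-\|\nabla U\|_{L^{\infty}}\qquad\text{for }2^{-i-2}<|x|<2^{-i-1}.
\]
Hence $\nabla u$ is not essentially bounded near the origin. \qed

\end{document}
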